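\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\renewcommand{\P}{{\mathbf P}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title[Estimating the Spectral Gap by a Rayleigh Quotient]
{Estimating the Spectral Gap of a Reversible Markov Chain\\
by an Empirical Rayleigh Quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $\gamma$ be the spectral gap of a reversible Markov chain on $n$
  states, and let $\pi_\star$ be its smallest stationary probability.
  Levin and Peres \cite{LP} proved that a single trajectory of length
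  $\tilde O\bigl(\frac{1}{\pi_\star\gamma\ep^2}\bigr)$ determines
  $\gamma$ up to relative error $\ep$, with high probability.  Their
  argument amplifies an additive estimate of Hsu, Kontorovich, and
  Szepesv\'ari \cite{HKS} by searching over subsampled chains.  We give
  a short direct proof, in which the only concentration tools are two
  supermartingales and the Golden--Thompson inequality.  It shows that
  the minimum of the empirical Rayleigh quotient already has relative
  error less than $\ep$, with probability at least $1-\delta$, after
  $\frac{256\log(6n/\delta)}{\pi_\star\gamma\ep^2}$ steps.
\end{abstract}
\maketitle

\section{Introduction}

Let $\{X_s\}$ be an irreducible, reversible Markov chain on $n\ge2$
states, started from an arbitrary distribution.  Write $P$ for its
transition matrix, $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$ for the
eigenvalues of $P$, and $\pi$ for the stationary distribution.  Put
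$\pi_\star=\min_x\pi(x)$.  The \emph{spectral gap} is
$\gamma=1-\lambda_2$.

How long must an observer who does not know $P$ watch the chain in order
to learn $\gamma$ up to a factor $1\pm\ep$?  Hsu, Kontorovich, and
Szepesv\'ari \cite{HKS} bounded the additive error of a plug-in
estimator, and their bound gives this accuracy after
$\tilde O\bigl(\frac1{\pi_\star\gamma^3\ep^2}\bigr)$
steps.\footnote{The tilde hides factors that are polylogarithmic in the
parameters.}  Levin and Peres \cite{LP} replaced $\gamma^3$ by $\gamma$.
They apply the additive bound to the chains $\{X_{as}\}$ for
$a=1,2,4,\dots$, stop when the estimated gap is of constant order, and
convert the result into an estimate of $\gamma$.  The additive bound
itself rests on a blocking argument, tail bounds for independent random
matrices, and eigenvalue perturbation.  The complete proof is in
\cite{HKLPSW}; Wolfer and Kontorovich \cite{WK} carried the subsampling
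method over to non-reversible chains.  We give a proof that needs
neither the additive bound nor the subsampling, in the following form:

\begin{thm}\label{thm:main}
  There is an estimator $\tilde\gamma$, depending only on
  $\{X_s\}_{s=0}^t$, such that for all $\ep,\delta\in(0,1)$, if
  \[
    t\ge\frac{256\log(6n/\delta)}{\pi_\star\gamma\ep^2}\,,
  \]
  then $\bigl|\frac{\tilde\gamma}{\gamma}-1\bigr|<\ep$ with probability
  at least $1-\delta$.
\end{thm}

This contains \cite[Theorem~1]{LP}, where $P$ is assumed positive
definite and a product of two logarithms stands in place of
$\log(6n/\delta)$.  The estimator is written down in \eqref{eq:est}.
Apart from terms contributed by the two ends of the path, it is the gap
of the symmetrized empirical transition matrix used in \cite{HKS}, so
what changes is the analysis.  Rayleigh quotients computed from
trajectories are also familiar in molecular dynamics \cite{NN}.

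The gap is the minimum of the ratio of the Dirichlet form to the
variance.  Each of these is an average of nonnegative terms, and we show
that the trajectory reproduces each with small \emph{relative} error,
for all functions at once.  Relative errors survive division and
minimization, so no amplification is required.  For the variance, it is
enough that every state is visited about as often as it should be.  For
the Dirichlet form, the same visit counts control the conditional
expectations of the terms, and what remains is a matrix martingale.

Measuring each transition against the Dirichlet form, with its size
bounded by an effective resistance, is the idea of Spielman and
Srivastava \cite{SS}, who sample edges independently to sparsify a
graph.  Here the edges are supplied by the chain.  Our two lemmas are
of known types, and we prove them in full.  Lemma~\ref{lem:visits}
combines the Poisson equation, used for concentration in \cite{GO,M},
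with the multiplicative martingale of Donsker and Varadhan \cite{DV}; a
related resistance bound for local times appears in \cite{KKLV}.
Lemma~\ref{lem:matrix} is a variant of the matrix Freedman inequality
of Oliveira \cite{O} and Tropp \cite{T}, and its proof follows
Oliveira's use of the method of Ahlswede and Winter \cite{AW}.

The same trajectory also estimates $\pi_\star$
(Lemma~\ref{lem:visits}) and the absolute gap (Remark~\ref{rmk:abs}).
These two quantities give upper and lower bounds on the mixing time; we
refer to \cite{LPW} for this and for the standard facts on reversible
chains used below.

\section{Proof of Theorem \ref{thm:main}}

For symmetric matrices, $A\preceq B$ means that $B-A$ is positive
semidefinite.  We need one classical inequality:

\begin{thm}[{Golden--Thompson; see \cite[Section IX.3]{B}}]\label{thm:GT}
  If $S$ and $Z$ are real symmetric matrices of the same size, then
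  $\tr e^{S+Z}\le\tr(e^Se^Z)$.
\end{thm}

For a real function $f$ on the state space, the Dirichlet form and the
variance are
\begin{align*}
  \cE(f)&=\langle(I-P)f,f\rangle_\pi
         =\frac12\sum_{x,y}\pi(x)P(x,y)\bigl(f(y)-f(x)\bigr)^2\,,\\
  V(f)&=\min_c\sum_x\pi(x)\bigl(f(x)-c\bigr)^2\,,
\end{align*}
and $\gamma$ is the minimum of $\cE(f)/V(f)$ over non-constant $f$.  Let
$\hat\pi(x)=\frac1t\sum_{s=0}^{t-1}\one\{X_s=x\}$, and set
\[
  \hat\cE(f)=\frac1{2t}\sum_{s=1}^{t}\bigl(f(X_s)-f(X_{s-1})\bigr)^2\,,
  \qquad
  \hat V(f)=\min_c\sum_x\hat\pi(x)\bigl(f(x)-c\bigr)^2\,.
\]
The estimator is
\begin{equation}\label{eq:est}
  \tilde\gamma=\inf\bigl\{\hat\cE(f)/\hat V(f)\,:\,\hat V(f)>0\bigr\}\,,
\end{equation}
with $\tilde\gamma=0$ if there is no such $f$.

Let $R=\frac{2}{\pi_\star\gamma}$.  If $x\ne y$ and $\bar f$ is the
$\pi$-mean of $f$, then
\begin{equation}\label{eq:R}
  \bigl(f(y)-f(x)\bigr)^2
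  \le2\bigl(f(y)-\bar f\,\bigr)^2+2\bigl(f(x)-\bar f\,\bigr)^2
  \le\frac{2V(f)}{\pi_\star}\le R\,\cE(f)\,.
\end{equation}
Fix $0<\eta\le1/2$, and write $p=\exp\bigl(-\frac{\eta^2t}{8R}\bigr)$.

\begin{prop}\label{prop:forms}
  With probability at least $1-6np$, every function $f$ satisfies
  \[
    |\hat V(f)-V(f)|\le\eta\,V(f)
    \qquad\text{and}\qquad
    |\hat\cE(f)-\cE(f)|\le2\eta\,\cE(f)\,.
  \]
\end{prop}

\begin{lem}\label{lem:visits}
  For each state $x$, we have
  $\P\bigl(|\hat\pi(x)-\pi(x)|>\eta\,\pi(x)\bigr)\le4p$.
\end{lem}

\begin{proof}
Let $h(y)$ be the expected time to hit $x$ from $y$, with $h(x)=0$, and
let $\varphi=(I-P)h$.  Conditioning on the first step shows that
$\varphi=1$ off $x$.  Since $\varphi$ has $\pi$-mean zero,
$\varphi=1-\one_x/\pi(x)$.  Hence
$\cE(h)=\langle\varphi,h\rangle_\pi=\sum_y\pi(y)h(y)\le\max h$.  By
\eqref{eq:R}, $(\max h)^2\le R\max h$, so $0\le h\le R$.

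Let $\theta=\pm\frac{\eta}{4R}$ and $g=1+\theta h$, so that
$\frac78\le g\le\frac98$ and $Pg=g-\theta\varphi$.  We have
$\varphi/g=\varphi-\theta h/g$, both at $x$ (where $h=0$ and $g=1$) and
off $x$ (where $\varphi=1$).  Therefore
\[
  \frac{Pg}{g}=1-\theta\varphi+\frac{\theta^2h}{g}
  \le\exp\bigl(-\theta\varphi+2\theta^2R\bigr)\,.
\]
This says that
$g(X_s)\exp\bigl(\theta\sum_{r<s}\varphi(X_r)-2\theta^2Rs\bigr)$ is a
supermartingale.  As $\max g\le2\min g$, evaluating it at times $0$ and
$t$ gives
\[
  \E\exp\Bigl(\theta t\Bigl(1-\frac{\hat\pi(x)}{\pi(x)}\Bigr)\Bigr)
  \le2e^{2\theta^2Rt}\,.
\]
By Markov's inequality, each of the two tails has probability at most
$2e^{2\theta^2Rt-|\theta|\eta t}=2p$.
\end{proof}

\begin{lem}\label{lem:matrix}
  Let $Y_1,\dots,Y_t$ be random symmetric $d\times d$ matrices, adapted
  to a filtration $\{\cF_s\}$, with $0\preceq Y_s\preceq I$.  Let
  $A_s=\E(Y_s\mid\cF_{s-1})$, $Y=\sum_sY_s$, and $A=\sum_sA_s$.  If
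  $|\theta|\le1/2$ and $u>0$, then with probability at least
  $1-de^{-u}$,
  \[
    \theta(Y-A)\preceq2\theta^2A+uI\,.
  \]
\end{lem}

\begin{proof}
Let $Z_s=\theta(Y_s-A_s)-2\theta^2A_s$, and write $\E_{s-1}$ for
expectation given $\cF_{s-1}$.  Then $\E_{s-1}Z_s=-2\theta^2A_s$ and,
because $4\theta^4\le\theta^2$ and $Y_s^2\preceq Y_s$,
\[
  \E_{s-1}Z_s^2=\theta^2\bigl(\E_{s-1}Y_s^2-A_s^2\bigr)+4\theta^4A_s^2
  \preceq\theta^2A_s\,.
\]
Since $\|Z_s\|\le|\theta|+2\theta^2\le1$ and $e^z\le1+z+z^2$ on
$[-1,1]$, it follows that $\E_{s-1}e^{Z_s}\preceq I$.  With
$S_s=Z_1+\dots+Z_s$ and $S_0=0$, Theorem~\ref{thm:GT} yields
\[
  \E_{s-1}\tr e^{S_s}
  \le\tr\bigl(e^{S_{s-1}}\,\E_{s-1}e^{Z_s}\bigr)\le\tr e^{S_{s-1}}\,.
\]
Thus $\E\tr e^{S_t}\le d$.  By Markov's inequality,
$S_t=\theta(Y-A)-2\theta^2A$ has an eigenvalue greater than $u$ with
probability at most $de^{-u}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forms}]
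By Lemma~\ref{lem:visits}, there is an event $G$ of probability at least
$1-4np$ on which, for every function $q\ge0$,
\begin{equation}\label{eq:avg}
  (1-\eta)\sum_x\pi(x)q(x)\le\sum_x\hat\pi(x)q(x)
  \le(1+\eta)\sum_x\pi(x)q(x)\,.
\end{equation}
Taking $q=(f-c)^2$ and minimizing over $c$ gives the bound for $\hat V$.

Adding a constant to $f$ changes neither $\cE(f)$ nor $\hat\cE(f)$, so
we may work on the $(n-1)$-dimensional space of functions with
$\pi$-mean zero.  There $\cE$ is positive definite.  Choose a basis in
which its matrix is $I$, and let $Y_s$ be the matrix of the quadratic
form
\[
  f\mapsto\frac1R\bigl(f(X_s)-f(X_{s-1})\bigr)^2\,.
\]
By \eqref{eq:R}, $0\preceq Y_s\preceq I$.  Take
$\cF_s=\sigma(X_0,\dots,X_s)$ and $m=2t/R$.  In the notation of
Lemma~\ref{lem:matrix}, $Y$ is the matrix of $m\hat\cE$, and by the
Markov property $A$ is the matrix of
\[
  f\mapsto m\sum_x\hat\pi(x)q_f(x)\,,\qquad\text{where}\quad
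  q_f(x)=\frac12\sum_yP(x,y)\bigl(f(y)-f(x)\bigr)^2\,.
\]
Since $\sum_x\pi(x)q_f(x)=\cE(f)$, \eqref{eq:avg} shows that
$\|A-mI\|\le\eta m$ on $G$.

Now apply Lemma~\ref{lem:matrix} with $\theta=\pm\eta/4$ and
$u=\eta^2m/16$, so that $e^{-u}=p$.  Outside an event of probability at
most $2np$, for both signs,
\[
  \pm(Y-A)\preceq\frac\eta2A+\frac{\eta m}4I\,.
\]
On $G$ we have $A\preceq\frac32mI$, so the right-hand side is at most
$\eta mI$.  Hence $\|Y-mI\|\le2\eta m$, which is the bound for
$\hat\cE$.  The total probability excluded is at most $6np$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\eta=\ep/4$.  Then $p=\exp(-\pi_\star\gamma\ep^2t/256)$, and the
hypothesis on $t$ says that $6np\le\delta$.  On the event of
Proposition~\ref{prop:forms}, $\hat V(f)>0$ exactly when $f$ is
non-constant, and for all such $f$,
\[
  \frac{1-2\eta}{1+\eta}\cdot\frac{\cE(f)}{V(f)}
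  \le\frac{\hat\cE(f)}{\hat V(f)}
  \le\frac{1+2\eta}{1-\eta}\cdot\frac{\cE(f)}{V(f)}\,.
\]
Minimizing over $f$, and using $\eta<1/4$, we obtain
\[
  1-\ep<1-\frac{3\eta}{1+\eta}\le\frac{\tilde\gamma}{\gamma}
  \le1+\frac{3\eta}{1-\eta}<1+\ep\,.\qedhere
\]
\end{proof}

\begin{rmk}
  Proposition~\ref{prop:forms} uses $R$ only through the inequality
  $(f(y)-f(x))^2\le R\,\cE(f)$.  By the Dirichlet principle and the
  commute time identity, the best constant here is the maximal expected
  commute time $t_{\rm comm}$.  So
  $t\ge128\,\ep^{-2}\,t_{\rm comm}\log(6n/\delta)$ is enough in
  Theorem~\ref{thm:main}.  For the lazy walk on the $n$-cycle,
  $t_{\rm comm}$ has order $n^2$, whereas $1/(\pi_\star\gamma)$ has
  order $n^3$.  By the Courant--Fischer formula, the pair
  $(\hat\cE,\hat V)$ estimates every $1-\lambda_k$, $k\ge2$, with the
  same relative accuracy on the same event.
\end{rmk}

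\begin{rmk}\label{rmk:abs}
  In \cite{HKLPSW} the theorem is stated for the absolute gap
  $\gamma_\star=\min\{\gamma,1+\lambda_n\}$ of an aperiodic chain.  This
  version follows in the same way.  Let $\cE^+$ and $\hat\cE^+$ be
  defined like $\cE$ and $\hat\cE$, with sums of values of $f$ in place
  of differences.  Then $\cE^+(f)=\langle(I+P)f,f\rangle_\pi$, so
  $1+\lambda_n$ is the minimum of $\cE^+(f)/\langle f,f\rangle_\pi$ over
  $f\ne0$.  With $R=\frac4{\pi_\star\gamma_\star}$, both \eqref{eq:R}
  and $(f(x)+f(y))^2\le R\,\cE^+(f)$ hold.  The proof of
  Proposition~\ref{prop:forms}, run on the space of all functions,
  therefore compares $\hat\cE^+$ with $\cE^+$ at an extra cost of $2np$
  in probability, and \eqref{eq:avg} compares
  $\langle f,f\rangle_{\hat\pi}$ with $\langle f,f\rangle_\pi$.  Thus the
  smaller of $\tilde\gamma$ and
  $\inf_f\hat\cE^+(f)/\langle f,f\rangle_{\hat\pi}$ is within a factor
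  $1\pm\ep$ of $\gamma_\star$, with probability at least $1-\delta$, once
  $t\ge\frac{512\log(8n/\delta)}{\pi_\star\gamma_\star\ep^2}$.  For
  small fixed $\ep$ and $\delta$, and chains with
  $\pi_\star\ge\frac1{2n}$, this meets the lower bound of order
  $\frac{n\log n}{\gamma_\star}$ in \cite{HKLPSW} up to a constant factor.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AW}
R.~Ahlswede and A.~Winter.
Strong converse for identification via quantum channels.
\emph{IEEE Trans. Inform. Theory}, 48:569--579, 2002.

\bibitem{B}
R.~Bhatia.
\emph{Matrix Analysis}.
Springer, 1997.

\bibitem{DV}
M.~D. Donsker and S.~R.~S. Varadhan.
Asymptotic evaluation of certain Markov process expectations for large
time, I.
\emph{Comm. Pure Appl. Math.}, 28:1--47, 1975.

\bibitem{GO}
P.~W. Glynn and D.~Ormoneit.
Hoeffding's inequality for uniformly ergodic Markov chains.
\emph{Statist. Probab. Lett.}, 56:143--146, 2002.

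\bibitem{HKLPSW}
D.~Hsu, A.~Kontorovich, D.~A. Levin, Y.~Peres, C.~Szepesv\'ari, and
G.~Wolfer.
Mixing time estimation in reversible Markov chains from a single sample
path.
\emph{Ann. Appl. Probab.}, 29:2439--2480, 2019.

\bibitem{HKS}
D.~Hsu, A.~Kontorovich, and C.~Szepesv\'ari.
Mixing time estimation in reversible Markov chains from a single sample
path.
In \emph{Advances in Neural Information Processing Systems 28}, 2015.

\bibitem{KKLV}
J.~Kahn, J.~H. Kim, L.~Lov\'asz, and V.~H. Vu.
The cover time, the blanket time, and the Matthews bound.
In \emph{41st Annual Symposium on Foundations of Computer Science},
pages 467--475, 2000.

\bibitem{LP}
D.~A. Levin and Y.~Peres.
Estimating the spectral gap of a reversible Markov chain from a short
trajectory.
arXiv:1612.05330, 2016.

\bibitem{LPW}
D.~A. Levin, Y.~Peres, and E.~L. Wilmer.
\emph{Markov Chains and Mixing Times}.
American Mathematical Society, 2009.

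\bibitem{M}
V.~Moulos.
A Hoeffding inequality for finite state Markov chains and its
applications to Markovian bandits.
arXiv:2001.01199, 2020.

\bibitem{NN}
F.~No\'e and F.~N\"uske.
A variational approach to modeling slow processes in stochastic
dynamical systems.
\emph{Multiscale Model. Simul.}, 11:635--655, 2013.

\bibitem{O}
R.~I. Oliveira.
Concentration of the adjacency matrix and of the Laplacian in random
graphs with independent edges.
arXiv:0911.0600, 2009.

\bibitem{SS}
D.~A. Spielman and N.~Srivastava.
Graph sparsification by effective resistances.
\emph{SIAM J. Comput.}, 40:1913--1926, 2011.

\bibitem{T}
J.~A. Tropp.
Freedman's inequality for matrix martingales.
\emph{Electron. Commun. Probab.}, 16:262--270, 2011.

\bibitem{WK}
G.~Wolfer and A.~Kontorovich.
Improved estimation of relaxation time in non-reversible Markov chains.
\emph{Ann. Appl. Probab.}, 34, 2024.  arXiv:2209.00175.

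\end{thebibliography}

\end{document}
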